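# Self-Correcting Qubit Analog with a Polariton Condensate in an Annular Trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show theoretically that a polariton condensate in an annular trap can store and process an unknown superposition of two vortex modes for a time exponentially long in the number of polaritons. The scheme uses a control beam, without measurement or feedback. Interactions and gain saturation ordinarily erase such a superposition, but a pulse sequence converts them into a restoring flow with arbitrarily small trapping regions covering the Bloch sphere. For any prescribed accuracy, pulses of strength independent of the polariton number implement arbitrary single-qubit gates, and the error does not accumulate from gate to gate. We prove this for the two-mode quantum master equation with gain and loss noise, unknown disorder, and control errors below a threshold. We also prove that no control sequence improves on the exponential scaling. The proof does not give numerical values for the constants.

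---

**Introduction.** Exciton-polaritons in semiconductor microcavities form driven-dissipative condensates whose wavefunction can be shaped and read out optically [1]. A condensate in two modes is described by a point on the Bloch sphere and can serve as an analog of a qubit [2], with circulating currents as a natural basis [3]. Barrat *et al.* [4] realized such a system in an annular trap. They observed oscillations between two vortex states, tuned the frequency with a control beam, initialized an eigenstate, and measured coherence times of about 0.26 and 0.8 ns. Complete control was left as a proposal. Ricco *et al.* [5] later constructed a gate set in a linear two-level model with phenomenological relaxation and dephasing.

A condensate, however, is nonlinear. Interactions shear the Bloch sphere, and gain saturation drives all initial states to a few fixed points or limit cycles [6,7]. The resulting oscillations can be persistent while carrying little information about the input. Even a perfect spin echo leaves the noise of the pump, which limits the storage time to a value linear in the polariton number. To our knowledge, no protocol for this system has been shown to preserve an arbitrary input against these effects.

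Here we show that the nonlinearity can correct the errors, and that the optimal storage time is exponential in the polariton number. Several ideas are borrowed. Discretizing a continuous attractor to suppress diffusion is known from neural memory models [8], and exponential protection of two states from cat qubits [9]. We use coherent averaging as in NMR [10], and Lie-algebraic control of maps of the sphere [11,12]. In Refs. [11,12] the generating fields can be chosen, whereas ours are fixed by the material. Our fluctuation bound is an open-system counterpart of the exponential estimates of Ref. [13].

**Polaritonic qubit analog.** Let $a_\pm$ annihilate polaritons in the vortex modes $\propto e^{\pm i\theta}$. We define $N=a^\dagger a$ and $\mathbf S=a^\dagger\boldsymbol\sigma a$, with the axes of Ref. [4], so that $S_x=N_+-N_-$. Contact processes involve the pair operators $L_1=a_+^2$, $L_2=2a_+a_-$, $L_3=a_-^2$, and

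$$V=\sum_m L_m^\dagger L_m=\tfrac12(3N^2-S_x^2)-N .$$

We take the standard model of a driven condensate, in which pair loss represents gain saturation [14], and project it onto the two modes ($\hbar=1$):

$$\dot\rho=-i[H,\rho]+G\sum_j\mathcal D[a_j^\dagger]\rho+\Lambda\sum_m\mathcal D[L_m]\rho+\sum_{jk}(\kappa+\boldsymbol\Gamma\cdot\boldsymbol\sigma)_{jk}\Big(a_k\rho a_j^\dagger-\tfrac12\{a_j^\dagger a_k,\rho\}\Big),\tag{1}$$

$$H=-[\boldsymbol\Omega(t)+\mathbf u(t)]\cdot\mathbf S+UV .$$

Here $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$, $G$ is the gain, $\kappa$ is the loss, and $U\neq0$ is the interaction. The control beam produces the field $\mathbf u$, which lies in the $yz$ plane [4]. Four beam positions, giving $\pm y$ and $\pm z$, will suffice. We set

$$\gamma=G-\kappa>0,\qquad \bar N=\frac{3\gamma}{8\Lambda},\qquad \mathcal N=\frac{\gamma\bar N}{G},$$

where $\bar N$ is the typical polariton number, and assume $\mathcal N\ge1$.

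The backscattering field $\boldsymbol\Omega(t)$ and the differential loss $\boldsymbol\Gamma(t)$ are unknown. Each has magnitude at most $B\gamma$, where $B$ is any fixed number with $(B+1)\gamma\le G/2$. Each is the sum of two parts:

- a slow part, with time derivative at most $B\gamma^2$, describing disorder and drift of the trap;
- an arbitrary part of magnitude at most $\delta\gamma$, describing fast noise and control errors.

The inputs are the states $|\mathbf s_0,N_0\rangle$ with all $N_0$ polaritons in the mode with Bloch vector $\mathbf s_0$, and $\frac23\bar N\le N_0\le\frac32\bar N$. The readout is a single heterodyne measurement. It returns $\beta\in\mathbb C^2$ with density $\langle\beta|\rho|\beta\rangle/\pi^2$, and hence the Bloch vector $\beta^\dagger\boldsymbol\sigma\beta/|\beta|^2$.

**Dynamics of the system.** The mean-field equation associated with Eq. (1) is

$$\dot\alpha=\Big[\tfrac12(\gamma-\boldsymbol\Gamma\cdot\boldsymbol\sigma)+i(\boldsymbol\Omega+\mathbf u)\cdot\boldsymbol\sigma-\big(iU+\tfrac\Lambda2\big)|\alpha|^2(3-s_x\sigma_x)\Big]\alpha ,\tag{2}$$

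where $\mathbf s=\alpha^\dagger\boldsymbol\sigma\alpha/|\alpha|^2$. With $\nu=|\alpha|^2/\bar N$, it becomes

$$\dot{\mathbf s}=2\mathbf s\times(\boldsymbol\Omega+\mathbf u)-\nabla(\boldsymbol\Gamma\cdot\mathbf s)+\nu X[s_x^2/2],\qquad \dot\nu=\nu\big[\gamma-\boldsymbol\Gamma\cdot\mathbf s-\mu\nu(3-s_x^2)\big],\tag{3}$$

$$X[f]=(\mu+\chi J)\nabla f,\qquad \mu=\Lambda\bar N=\tfrac38\gamma,\qquad \chi=2U\bar N .$$

Here $\nabla$ is the gradient on the unit sphere, and $J=\mathbf s\times$ turns tangent vectors by $90^\circ$.

Without fields, $\dot s_x=\mu\nu s_x(1-s_x^2)$. A generic superposition therefore collapses to a vortex in a time of order $1/\gamma$, however large $\bar N$ is. An ideal echo averages the nonlinearity over all directions and removes this collapse. The mean Bloch vector then decays at the rate $2G/(N+1)$ (Supp. Mat. 6).

**Control sequence.** Let $R(t)$ be the rotation generated by $\mathbf u$ alone, and let $\mathbf r=R^{-1}\mathbf s=(x,y,z)$. In this control frame the axis of the nonlinearity is $\mathbf m=R^{-1}\mathbf e_x$. Rapidly visiting twelve orientations cancels the disorder and gives the average $\overline{\mathbf m\mathbf m^{\mathsf T}}=\frac13+M$, with any small traceless symmetric matrix $M$ that we choose. The averaged dynamics is

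$$\dot{\mathbf r}=\nu X[\mathbf r\cdot M\mathbf r/2],\qquad \frac{d}{dt}\frac1\nu=\gamma\Big(1-\frac1\nu\Big)-\mu\,\mathbf r\cdot M\mathbf r .\tag{4}$$

An echo corresponds to $M=0$. We instead vary $M$ periodically, so that the commutators of the fields $X$ build up a finer structure.

The simplest example uses instantaneous pulses in a trap without disorder. A $2\pi/3$ rotation about $(1,1,1)$, repeated at intervals $\tau\ll1/\gamma$, moves $\mathbf m$ through the three coordinate axes. To first order in $\tau$ (Supp. Mat. 6),

$$\dot{\mathbf r}=\frac\tau6\Big[\tfrac43\mu\chi+\big(\chi^2-\tfrac13\mu^2\big)J\Big]\nabla(xyz).\tag{5}$$

This flow has four attractors, at the vertices of a tetrahedron. Its restoring rate is proportional to $\mu\chi$, so saturation and interactions are both needed.

In general, the commutators generate all vector spherical harmonics of rank $l\ge7$ (Supp. Mat. 1). We can therefore cover the sphere with arbitrarily small overlapping caps, and find one cycle that maps every cap into its own interior (Supp. Mat. 2). The caps are fixed in the control frame. A gate only changes the orientation $R$ at which a block of pulses ends, so the protection continues during gates.

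**Storage time.** We now state the two results. Throughout, $c$ and $C$ denote positive constants that depend only on $\varepsilon$, $B$ and $U/\Lambda$.

*Result 1. Fix an accuracy $0<\varepsilon<\pi/2$. There are a threshold $\delta>0$, a gate time $\tau$ and a control amplitude $\Omega_c$, with $\delta$, $\gamma\tau$ and $\Omega_c/\gamma$ depending only on $\varepsilon$, $B$ and $U/\Lambda$, such that the following holds. For every sequence of rotations $Q_1,Q_2,\dots$ there is a control with $|\mathbf u|\le\Omega_c$, independent of the input and of $\bar N$, $\boldsymbol\Omega$ and $\boldsymbol\Gamma$. Under this control, for every input and every $k$, the Bloch vector measured at $t=k\tau$ lies within the angle $\varepsilon$ of $Q_k\cdots Q_1\mathbf s_0$, except with probability*

$$p_{\rm err}\le C\,\bar N^2(1+\gamma t)^2\,e^{-c\mathcal N}.\tag{6}$$

*Result 2. Under any control $\mathbf u(t)$, the outcome distributions at time $t$ for any two inputs differ in total variation by at most*

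$$(1-p_*)^{\lfloor\gamma t/2\rfloor},\qquad p_*=\Big(\frac{\gamma}{eG}\Big)^2e^{-C\mathcal N}.\tag{7}$$

The proofs are given in Supp. Mat. 1–4 and Supp. Mat. 5, respectively.

Let $t_*$ be the longest time for which some control keeps $p_{\rm err}\le1/4$ for all inputs. Up to that time, antipodal inputs must give distributions at distance at least $1/2$. Equations (6) and (7) thus yield

$$c\,\bar N^{-1}e^{c\mathcal N}-C\;\le\;\gamma t_*\;\le\;C\,(G/\gamma)^2e^{C\mathcal N}.\tag{8}$$

At fixed $\gamma/G$ and $U/\Lambda$, $\ln(\gamma t_*)$ is therefore of exact order $\bar N$. The number of gates that can be applied within the total error $\varepsilon$ is also exponential in $\bar N$.

**Discussion.** We have shown that, within the two-mode model, the control beam gives complete single-qubit control together with autonomous error correction. The storage time for an arbitrary state is independent of $\bar N$ without control and linear in $\bar N$ with an ideal echo. With our sequence it is exponential, which is the best possible scaling. The price is a single rounding of the input, by at most $\varepsilon$. The stored object is the direction shared by many polaritons, and we make no claim about entanglement or two-qubit gates.

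Our results are analytical, and have not been tested by experiment or simulation. We have not bounded how the constants depend on $\varepsilon$, and the general construction is likely to be very demanding at high accuracy. The classical noise must stay within the stated bounds. The control must be nearly conservative, which favors an off-resonant Stark beam [15]. The amplitude $\Omega_c\propto\gamma$ must also stay below the spacing to other trap modes, which favors operation near threshold.

The four-state sequence (5) is the natural first experiment. A heuristic diffusion estimate for it (Supp. Mat. 6) suggests that appreciable protection needs $\bar N\sim10^4$ at $G=1.2\kappa$.

---

# Supplementary Material

## 1. Vector fields generated by the nonlinearity

Every smooth tangent field on the sphere can be expanded, with uniform convergence, in the fields $\nabla Y_l$ and $J\nabla Y_l$, where $Y_l$ are spherical harmonics of rank $l\ge1$. Let $\mathfrak g$ be the real Lie algebra generated by the fields $X[Y_2]$, which are those appearing in Eq. (4). We show that, *for $\mu\chi\ne0$, $\mathfrak g$ contains all fields of rank $l\ge7$.*

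It suffices to treat the complexification $\mathfrak g_{\mathbb C}$. We regard fields as derivations and set

$$w=x+iy,\qquad A=\nabla w,\qquad P=(\mu+\chi J)A .$$

With $\mathbf e=(1,i,0)$, we have $A=\mathbf e-w\mathbf r$ and $JA=\mathbf r\times\mathbf e$. It follows that

$$Aw=-w^2,\quad (JA)w=0,\quad Az=-wz,\quad (JA)z=iw,\quad w\nabla z=(z-iJ)A .\tag{S1}$$

The field $JA$ generates a complex rotation that preserves $w$, so $[A,JA]=0$.

The highest-weight fields of rank $l$ are $w^{l-1}P'$, with $P'=(\mu'+\chi'J)A$ for complex $\mu',\chi'$. Let $\mathcal E_l$ be the space of those $P'$ for which $w^{l-1}P'\in\mathfrak g_{\mathbb C}$. Since $\mathfrak g$ is rotation invariant, each $P'\in\mathcal E_l$ brings its whole multiplet into $\mathfrak g_{\mathbb C}$. We know that $P\in\mathcal E_2$, and must show that $\dim\mathcal E_l=2$ for $l\ge7$.

From $P'w=-\mu'w^2$ we obtain a first identity,

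$$[w^{l-1}P,\;w^{k-1}P']=-w^{l+k-1}\big[(k-1)\mu P'-(l-1)\mu'P\big].\tag{S2}$$

As a linear function of $P'$, the square bracket on the right has eigenvalues $(k-1)\mu$ and $(k-l)\mu$. It is therefore invertible for $k>l\ge2$.

For a second identity, Eq. (S1) gives

$$X[w^l]=l\,w^{l-1}P,\qquad X[w^{l-1}z]=w^{l-2}(lz-iJ)P,$$

together with $Pz=(i\chi-\mu z)w$ and $(JP)w=\chi w^2$. Hence

$$[w^{l-1}P,\;l\,w^{l-2}zP]=il\chi\,w^{2l-2}P,$$

$$[w^{l-1}P,\;-iw^{l-2}JP]=iw^{2l-2}\big[(l-1)\chi+(l-2)\mu J\big]P .$$

Adding these and multiplying by $l$ gives

$$\big[X[w^l],\,X[w^{l-1}z]\big]=il\,w^{2l-2}\big[(2l-1)\chi+(l-2)\mu J\big]P .\tag{S3}$$

We now apply the two identities in turn.

1. Equation (S3) with $l=2$ gives $P\in\mathcal E_3$, because $\chi\ne0$.
2. Equation (S2) with $(l,k)=(2,3)$ gives $P\in\mathcal E_5$.
3. Equation (S3) with $l=3$ gives $(5\chi+\mu J)P\in\mathcal E_5$. Since $\mu\neq0$, we have $\dim\mathcal E_5=2$.
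4. Equation (S2) with $(l,k)=(3,5)$ gives $\dim\mathcal E_8=2$.
5. Equation (S2) with $l=2$ carries full dimension from rank $k\ge3$ to rank $k+2$.

Starting from ranks 5 and 8, the last step covers all $l\ge7$.

## 2. Trapping regions and the pulse sequence

*Inward field.* Choose finitely many closed caps $D_j$ of angular radius $\varepsilon/3$, such that the concentric open caps $D_j'$ of radius $\varepsilon/6$ cover the sphere. After a small displacement of the centers, no two boundary circles are tangent and no three have a common point.

At any point, the inward normals of the circles through it are then linearly independent. Hence some tangent vector points strictly into all the corresponding caps. This condition is open and convex, so a partition of unity gives a smooth field $Z_0$ pointing strictly inward on every $\partial D_j$.

We next remove the low ranks. Take a nonzero smooth bump function $\varphi\ge0$ supported away from the circles. Fields of rank at most 6 are polynomial, so a nonzero one cannot vanish on an open set. The form $\int\varphi\,v\cdot v'$ is thus positive definite on these fields. We can therefore choose such a field $v$ for which $Z_0-\varphi v$ is orthogonal to all ranks $l\le6$.

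The subtraction changes nothing on the circles. Truncating the expansion of $Z_0-\varphi v$ at sufficiently high rank gives a field $Z$ that still points strictly inward. By Supp. Mat. 1, $Z\in\mathfrak g$.

*Schedule for $M$.* First set $\nu=1$ in the equation for $\mathbf r$, and allow $M$ to have any size. Changing the sign of $M$ reverses the flow.

We use the commutator formula for flows [16]. Consider an iterated Lie bracket $Y$ of $q$ smooth fields on a compact manifold. The corresponding iterated commutator of their flows, each run for a time $h^{1/q}$, equals $\mathrm{id}+hY+O(h^{1+1/q})$ uniformly.

The field $Z$ is a finite sum of such brackets. There is thus a piecewise constant schedule whose final map is $F_h=\mathrm{id}+hZ+o(h)$ and whose duration tends to zero with $h$. For small $h$, points of $D_j$ in a thin collar along $\partial D_j$ move strictly inward, and the other points move too little to reach the boundary. We fix $h$ so that

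- $F_h$ maps each $D_j$ into its interior, and
- no point moves by more than $\varepsilon/8$ during the schedule.

Call this schedule $M_0(t)$ and its duration $T_0$.

*Population dynamics.* Set $M(t)=\lambda M_0(\lambda t)$ and $T=T_0/\lambda$, with $\lambda$ small. The second of Eqs. (4) is linear in $1/\nu$. For $\nu(0)\in[\frac12,2]$ it gives

$$1/\nu(t)=1+[1/\nu(0)-1]e^{-\gamma t}+O(\lambda).\tag{S4}$$

Hence $\nu(t)\in[\frac13,3]$, $\nu(T)=1+O(\lambda)$, and $\lambda\int_0^T|\nu-1|\,dt=O(\lambda)$. By Gronwall's inequality in the slow time $\lambda t$, the solution $\mathbf r(t)$ differs from the one with $\nu=1$ by $O(\lambda)$.

We fix $\lambda$ so small that $\|M\|<1/3$, $\gamma T\ge1$, and $\nu(T)\in[\frac23,\frac32]$. We also require that every cap still be mapped into its interior, with excursions below $\varepsilon/6$.

*Physical pulses.* In the control frame, Eq. (3) reads exactly

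$$\dot{\mathbf r}=2\mathbf r\times R^{-1}\boldsymbol\Omega-\nabla(\mathbf r\cdot R^{-1}\boldsymbol\Gamma)+\nu X[(\mathbf m\cdot\mathbf r)^2/2],$$

$$\dot\nu=\nu\big[\gamma-\mathbf r\cdot R^{-1}\boldsymbol\Gamma-\mu\nu\big(3-(\mathbf m\cdot\mathbf r)^2\big)\big].\tag{S5}$$

For $\nu\in[\frac14,4]$, the right-hand sides and their Lipschitz constants are at most $C\gamma$, whatever the control strength.

Repeat $M(t)$ with period $T$, and divide each period into equal blocks of length $\tau$. If $\bar M$ is the mean of $M(t)$ over a block, write

$$\tfrac13+\bar M=\sum_{i=1}^3p_i\,\mathbf v_i\mathbf v_i^{\mathsf T},$$

with orthonormal $\mathbf v_i$. The $p_i$ are positive and sum to one. Choose rotations $R_i$ with $R_i\mathbf v_i=\mathbf e_x$. Let $\Pi_0=1$, and let $\Pi_{1,2,3}$ be the $\pi$ rotations about the coordinate axes.

In block $k$, the control visits the twelve orientations $\Pi_lR_i$. It waits at each for the fraction $p_i/4$ of the total waiting time, and finally moves to $R=Q_k\cdots Q_1$. Each of these thirteen moves is a product of three rotations about $z$ and $y$, and takes a time at most $3\pi/(2\Omega_c)$.

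Since $\sum_l\Pi_l=0$, the average of $R^{-1}$ over the waiting periods vanishes. Since $\mathbf m=\pm\mathbf v_i$, the average of $\mathbf m\mathbf m^{\mathsf T}$ is $\frac13+\bar M$. At fixed $(\mathbf r,\nu)$, the block integrals of the fields (S5) and (4) therefore differ by at most $C\gamma\tau\,\Delta$, where

$$\Delta=\gamma\tau+\frac1{\Omega_c\tau}+\delta .$$

The three terms account for the slow drift, the moves, and the arbitrary noise.

Freezing $(\mathbf r,\nu)$ during a block changes its increment by $O(\gamma^2\tau^2)$. The discrete Gronwall inequality then shows that the solutions of (S5) and (4) differ by at most $C\Delta$ throughout a cycle. This bound is uniform in the cycle, the gates and the noise. We make $\Delta$ small by choosing first $\tau$, and then $\Omega_c$ and $\delta$.

In the control frame, define

$$\mathcal K_j=\{\alpha:\ \tfrac12\le\nu\le2,\ \mathbf r\in D_j\}.$$

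By compactness there is $\eta\in(0,1)$, depending only on $\varepsilon$, $B$ and $U/\Lambda$, with the following properties. For every cycle, and every trajectory that starts the cycle in $\mathcal K_j$:

**(a)** The ball of radius $\eta\sqrt{\bar N}$ around $\alpha(T)$ lies in $\mathcal K_j$.

**(b)** For $0\le t\le T$, we have $|\alpha(t)|^2\le4\bar N$. The ball of radius $\eta\sqrt{\bar N}$ around $\alpha(t)$ contains only Bloch vectors within $\varepsilon$ of every point of $D_j'$.

For (b), points of $D_j$ and $D_j'$ are at most $\varepsilon/2$ apart. The excursion adds less than $\varepsilon/4$, which leaves a margin of $\varepsilon/4$.

## 3. Quantum fluctuations during one cycle

The Hamiltonian conserves $N$, and the gain rate is linear in $N$. Equation (1) therefore preserves the trace and keeps the moments of $N$ finite.

Suppose that a cycle starts in a coherent state $|\alpha\rangle$ with $\alpha\in\mathcal K_j$, and let $\alpha(t)$ solve Eq. (2). We show that a measurement at any $t\in[0,T]$ obeys

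$$\Pr\big(|\beta-\alpha(t)|\ge\eta\sqrt{\bar N}\big)\le Ce^{-c\mathcal N}.\tag{S6}$$

Put $b=a-\alpha(t)$, $n=b^\dagger b$, $K=\lceil\bar N\rceil$ and $n_K=\min(n,K)$. We follow the bounded observable

$$W=W(n)=e^{\vartheta(t)\,n_K},\qquad 0<\vartheta\le\gamma/G<1 .$$

In the displaced frame, we move the scalar part of each jump operator into the Hamiltonian by means of

$$\mathcal D[\ell+L]\rho=\mathcal D[L]\rho+\tfrac12[\ell^*L-\ell L^\dagger,\rho].$$

The Hamiltonian terms linear in $b$ and $b^\dagger$ then cancel exactly, by Eq. (2). Three kinds of terms remain in the adjoint generator.

*(i) Fields.* The operator $(\boldsymbol\Omega+\mathbf u)\cdot b^\dagger\boldsymbol\sigma b$ commutes with $W$ and contributes nothing.

*(ii) Isotropic gain and loss.* These contribute

$$G(n+2)[W(n+1)-W(n)]+\kappa n[W(n-1)-W(n)].$$

This is nonpositive for $n\ge K$. For $n<K$, using $\kappa=G-\gamma$, it equals

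$$\Big\{n\big[2G(\cosh\vartheta-1)+\gamma(1-e^{-\vartheta})\big]+2G(e^\vartheta-1)\Big\}W\le(3\gamma\vartheta n+4\gamma)W .$$

*(iii) Interactions, pair loss and differential loss.* We use $\mathcal D^\dagger[L]W=\frac12L^\dagger[W,L]+\text{H.c.}$ These terms then form a finite sum of operators $\zeta\,O_1[W,O_2]$ and their adjoints. Here $O_1$ and $O_2$ are monomials in $b$ and $b^\dagger$ of total degree $d\in\{2,3,4\}$. Since $|U|,\Lambda\le C\gamma/\bar N$ and $|\alpha|^2\le4\bar N$, the coefficients satisfy

$$|\zeta|\le C\gamma\bar N^{1-d/2}.$$

Each such operator shifts $n$ by at most 4. It vanishes on the eigenspaces with $n>K+4$, where $W$ is constant. On the other eigenspaces its norm is at most

$$C|\zeta|\,\vartheta\,(n+1)^{d/2}W(n)\le C\gamma\vartheta\,(n_K+1)W(n).$$

The weight $(n_K+1)W(n)$ changes by a bounded factor under a shift of $n$ by at most 4. The Cauchy–Schwarz inequality therefore bounds the expectation of each term by $C\gamma\vartheta\langle(n_K+1)W\rangle$.

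Collecting the three contributions, we find, for some constant $C_1$,

$$\frac d{dt}\langle W\rangle\le\Big\langle\big[(\dot\vartheta+C_1\gamma\vartheta)\,n_K+C_1\gamma\big]W\Big\rangle .$$

We choose $\vartheta(t)=(\gamma/G)e^{-C_1\gamma t}$. Initially $\langle W\rangle=1$, so

$$\langle W\rangle\le e^{C_1\gamma T},\qquad \vartheta(t)\ge c\gamma/G\qquad(0\le t\le T).\tag{S7}$$

The measurement operator for the event in Eq. (S6) is a function $q(n)$. On each eigenspace of $n$, the variable $|\beta-\alpha(t)|^2$ has a gamma distribution of shape $n+2$. Chernoff's bound with parameter $1-e^{-\vartheta}\ge\vartheta/2$ gives, for $n<K$,

$$q(n)\le e^{2\vartheta}\,e^{-\vartheta\eta^2\bar N/2}\,W(n).$$

For $n\ge K$ the same inequality holds, because its right side exceeds one. Taking the expectation and using Eq. (S7) proves Eq. (S6).

## 4. Error after many cycles

After a cycle the state is no longer coherent, so Eq. (S6) cannot be iterated directly. We work in the control frame and define the measurement operators

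$$E_{\mathcal A}=\int_{\mathcal A}|\beta\rangle\langle\beta|\,\frac{d^4\beta}{\pi^2}.$$

Choose $j$ with $\mathbf s_0\in D_j'$, and write $\mathcal K=\mathcal K_j$. Let $p_n=\operatorname{Tr}(\rho_nE_{\mathcal K^c})$ be the probability of an outcome outside $\mathcal K$ after $n$ cycles.

For the input $|\mathbf s_0,N_0\rangle$, the measured intensities in the occupied and the empty mode are independent gamma variables of shapes $N_0+1$ and $1$. Chernoff's bound gives $p_0\le Ce^{-c\bar N}$.

Let $\Phi$ be the quantum channel of the next cycle, and let $Y=\Phi^\dagger(E_{\mathcal K^c})$, so that $0\le Y\le1$. Property (a) and Eq. (S6) give $\langle\alpha|Y|\alpha\rangle\le Ce^{-c\mathcal N}$ for all $\alpha\in\mathcal K$. The volume of $\mathcal K$ is at most $2\pi^2\bar N^2$, and hence

$$\operatorname{Tr}(YE_{\mathcal K})\le\xi^2,\qquad \xi^2=2C\bar N^2e^{-c\mathcal N}.$$

We insert $1=E_{\mathcal K}+E_{\mathcal K^c}$ and apply the triangle inequality for the Hilbert–Schmidt norm:

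$$\sqrt{p_{n+1}}=\|Y^{1/2}\rho_n^{1/2}\|_2\le\|Y^{1/2}E_{\mathcal K}\rho_n^{1/2}\|_2+\|Y^{1/2}E_{\mathcal K^c}\rho_n^{1/2}\|_2\le\xi+\sqrt{p_n}.\tag{S8}$$

The last step uses $E_{\mathcal A}^2\le E_{\mathcal A}$, together with $\rho_n\le1$ in the first term and $Y\le1$ in the second.

For the final, possibly incomplete, cycle we replace $\mathcal K^c$ in the definition of $Y$ by the set of outcomes farther than $\varepsilon$ from $\mathbf s_0$. We then use property (b) in place of (a). This gives

$$\sqrt{p_{\rm err}}\le\sqrt{p_0}+(1+t/T)\,\xi .$$

At $t=k\tau$ the control frame is related to the laboratory frame by $Q_k\cdots Q_1$. Since $\gamma T\ge1$, Eq. (6) follows. ∎

## 5. Upper limit on the storage time

We show that the trap occasionally empties, which erases the input. The inputs commute with $N$, and Eq. (1) preserves this property.

Since $V\ge N(N-1)$ and $\mathcal N\ge1$, the ratio $y=\langle N\rangle/\bar N$ obeys

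$$\dot y\le\gamma\big[2+(B+2)y-\tfrac34y^2\big].$$

After a time $1/\gamma$ we therefore have $\langle N\rangle\le C\bar N$, regardless of the initial state and the control.

Set $\gamma'=(B+1)\gamma$ and $\kappa'=G-\gamma'\ge G/2$. The one-body loss rate is at least $\kappa'N$. Define

$$h_t(N)=\Big(\frac{\gamma'}{Ge^{\gamma't}-\kappa'}\Big)^2\Big(\frac{\kappa'(e^{\gamma't}-1)}{Ge^{\gamma't}-\kappa'}\Big)^N .$$

This function satisfies $h_0(N)=\delta_{N,0}$ and

$$\partial_th=G(N+2)[h(N+1)-h(N)]+\kappa'N[h(N-1)-h(N)].$$

It commutes with $H$ and decreases with $N$. The remaining one-body loss and the pair loss can thus only increase its expectation. Consequently $\langle h_{t_1-t}(N)\rangle$ is nondecreasing in $t$ under Eq. (1). The probability of the vacuum after a further time $t_1$ is therefore at least $\langle h_{t_1}(N)\rangle$, evaluated at the start of that interval.

Take $t_1=1/\gamma'$. The reciprocal of the second bracket in $h_{t_1}$ is

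$$1+\frac{e\gamma'}{(e-1)\kappa'}\le e^{4\gamma'/G}.$$

By Jensen's inequality, the vacuum probability is at least

$$\Big(\frac{\gamma}{eG}\Big)^2e^{-4\gamma'\langle N\rangle/G}\ge p_* .$$

Within a time $2/\gamma$, every state commuting with $N$ is thus mapped to $p_*|0\rangle\langle0|+(1-p_*)\rho'$, for some state $\rho'$. We apply this to the normalized positive and negative parts of the difference of two states. Their trace distance contracts by the factor $1-p_*$, and iteration gives Eq. (7). ∎

## 6. Spin echo and the four-state sequence

*Ideal echo.* Averaging Eq. (1) over all rotations makes $H$ a function of $N$ and makes the losses isotropic. The identity $\sum_ja_j^\dagger\mathbf Sa_j=(N-1)\mathbf S$ shows that such losses leave $\langle\mathbf S/N\rangle$ unchanged, unless they empty the trap. For the gain, the identity $\sum_ja_j\mathbf Sa_j^\dagger=(N+3)\mathbf S$ gives, for $N\ge1$,

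$$G\sum_j\mathcal D^\dagger[a_j^\dagger]\,\frac{\mathbf S}N=G\Big(\frac{N+3}{N+1}-\frac{N+2}N\Big)\mathbf S=-\frac{2G}{N+1}\,\frac{\mathbf S}N .$$

This is the known degradation associated with optimal cloning by stimulated emission [17].

*Four-state sequence.* Put $\phi_i=r_i^2-\frac13$ and $X_i=X[\phi_i/2]$. With $\mathbf m$ along axis $i$ and no disorder, the field (S5) is

$$\gamma\nu(1-\nu)\partial_\nu+Y_i,\qquad Y_i=\nu X_i+\mu\nu^2\phi_i\partial_\nu,\qquad \sum_iY_i=0 .$$

After a transient, $\nu=1+O(\gamma\tau)$. The Baker–Campbell–Hausdorff formula for the three steps then gives

$$\dot{\mathbf r}=\frac\tau6\Big\{[X_1,X_2]+\mu(\phi_1X_2-\phi_2X_1)\Big\}+O(\tau^2).$$

The bracket of two rank-2 fields contains only ranks 1 and 3. For $X_1$ and $X_2$, invariance under the $\Pi_l$ excludes rank 1. By Eq. (S3) with $l=2$ and rotational symmetry, the rank-3 part of $[X[f],X[g]]$ is that of $\chi X[J\nabla f\cdot\nabla g]$. Hence $[X_1,X_2]=\chi X[xyz]$.

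The field $\frac12(\phi_1\nabla\phi_2-\phi_2\nabla\phi_1)$ has zero divergence and curl $4xyz$. Since $\nabla^2(xyz)=-12xyz$, it equals $-\frac13J\nabla(xyz)$. The expression in braces is therefore

$$\big(\chi-\tfrac13\mu J\big)(\mu+\chi J)\nabla(xyz),$$

which gives Eq. (5).

The following estimate is heuristic and is not used in the proofs. Treat the gain noise as diffusion on the sphere with coefficient $G/\bar N$. The function $xyz$ changes by $1/(3\sqrt3)$ between an attractor and a saddle, so the escape exponent is about $2\mu|\chi|\tau\bar N/(27\sqrt3\,G)$. Extrapolating to $\gamma\tau=1$ with $\chi=\mu$ gives $0.006\,\mathcal N$. This is about 10 for $\bar N=10^4$ and $G=1.2\kappa$.
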